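# Grothendieck's Dold–Kan conjecture for test categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothendieck conjectured that the Dold–Kan correspondence holds, up to homotopy, for abelian presheaves on any test category. Hubert proved this under an additional "strong Whitehead" hypothesis. With homology equivalences as weak equivalences, we prove it for every test category, and even for every weak test category. With the weak equivalences of underlying presheaves, we determine exactly when it holds. This second version is true for every strict test category, and it can fail even when the comparison functor exists. We also extend the correspondence over test categories to every finitary algebraic theory.

## 1. Introduction

Let $A$ be a small category. For a presheaf $X$ on $A$, let $|X|$ be its homotopy colimit, that is, the homotopy type of its category of elements $A/X$. A map $f$ is a *weak equivalence* if $|f|$ is an equivalence, and $X$ is *aspherical* if $|X|\simeq *$. The category $A$ is aspherical if its nerve $|A|$ is contractible. We identify objects of $A$ with representable presheaves.

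Let $\mathrm{Ab}(A)$ be the category of abelian presheaves, $U$ the forgetful functor, and $\mathcal D=\mathcal D_{\ge0}(\mathbb Z)$ the connective derived ∞-category. The *homology* of $M\in \mathrm{Ab}(A)$ is
$$H(M)=\operatorname{hocolim}_{A^{op}}M\in\mathcal D .$$
There are two natural classes of weak equivalences in $\mathrm{Ab}(A)$:
$$W^{ab}=\{f: H(f)\text{ is an equivalence}\},\qquad W^U=\{f:|Uf|\text{ is an equivalence}\}.$$

Grothendieck's questions on abelianization [G], as formulated in the introductions of [H1, H2], concern the following properties.

* **(Q)** $W^U\subset W^{ab}$.
* **(DK$^U$)** Property (Q) holds, and $H$ induces an equivalence from the homotopy category of $(\mathrm{Ab}(A),W^U)$ to that of $\mathcal D$.
* **(DK)** $H$ induces an equivalence from the homotopy category of $(\mathrm{Ab}(A),W^{ab})$ to that of $\mathcal D$.

Grothendieck asked whether (Q) always holds and, when it does, whether a test category must satisfy (DK$^U$). Property (DK) is Hubert's reformulation, which makes sense without (Q). He calls such categories *homologically pseudo-test*.

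### Previous results

The best general result is due to Hubert [H1, H2]. Call $A$ *strong Whitehead* if $W^U=W^{ab}$. He proves that strong Whitehead test categories satisfy (DK) and (DK$^U$). He also constructs a model structure on $\mathrm{Ab}(A)$ for strong Whitehead local test categories, and verifies the hypothesis for Joyal's category $\Theta$.

Hubert proves (DK) for further examples, including the cubical, semi-simplicial and reflexive globular categories. He gives a test category that is not strong Whitehead but satisfies (DK). Kaygun [K] gives a Quillen equivalence for semi-simplicial modules.

### New results

Let $\ell(a)=C_*(A/a)$ be the unnormalized chain complex of the nerve of $A/a$. This is an *integrator* in Grothendieck's sense (see [H2]). It defines an adjunction
$$\ell_!:\mathrm{Ab}(A)\rightleftarrows \mathrm{Ch}_{\ge0}:\ell^*,\qquad \ell_!M=\int^aM(a)\otimes\ell(a),\quad (\ell^*C)(a)=\mathrm{Hom}(\ell(a),C),$$
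and $\ell_!$ computes $H$. A space is *$\mathbb Z$-acyclic* if it has the integral homology of a point.

**Theorem A.** *For a small category $A$, the following are equivalent.*

1. *$|A|$ is $\mathbb Z$-acyclic, and $H(I)=0$ for every injective $I\in\mathrm{Ab}(A)$.*
2. *The counit $\ell_!\ell^*C\to C$ is a quasi-isomorphism for every $C$.*
3. *The monomorphisms and $W^{ab}$ are the cofibrations and weak equivalences of a model structure on $\mathrm{Ab}(A)$, and $\ell_!$ is a left Quillen equivalence to $\mathrm{Ch}_{\ge0}$ with its monomorphisms and quasi-isomorphisms.*

*These conditions imply an equivalence of ∞-categories $\mathrm{Ab}(A)[(W^{ab})^{-1}]\simeq\mathcal D$. **They hold for every weak test category, so every test category satisfies (DK).** The model structure in (3) also exists for every local test category.*

This applies, for instance, to all the canonical cube categories of [BM] and to the category of necklaces [Me].

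For objects $a,b$ of $A$, consider the map of presheaves
$$s_{a,b}:a\times b\to U(\mathbb Z[a]\oplus\mathbb Z[b]),\qquad (f,g)\mapsto([f],[g]).$$

**Theorem B.** *For an aspherical category $A$, the following are equivalent.*

1. *For all $a,b$, the presheaf $a\times b$ is nonempty and $|s_{a,b}|$ is homotopic to a constant map.*
2. *The canonical map $|UM|\to\Omega^\infty H(M)$ is an equivalence for every $M$.*
3. *$A$ is strong Whitehead.*
4. *$W^{ab}\subset W^U$.*

*These conditions imply that every $|a\times b|$ is $\mathbb Z$-acyclic. That property in turn implies (Q) and the Eilenberg–Zilber formula $H(M\otimes^LN)\simeq H(M)\otimes^LH(N)$.*

**Theorem C.** *A weak test category satisfies (DK$^U$) if and only if it satisfies B(1). In particular, every strict test category satisfies (DK$^U$). Moreover, there are test categories that*

1. *do not satisfy (Q);*
2. *satisfy (Q) but not (DK$^U$);*
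3. *satisfy (DK$^U$) but are not strict.*

Finally, let $\mathcal C$ be the category of algebras of a Lawvere theory, such as groups, commutative rings or Lie algebras. Let $\mathrm{Ani}(\mathcal C)$ be the ∞-category obtained from simplicial algebras by inverting the underlying weak equivalences.

**Theorem D.** *If $A$ is a test category, then $\operatorname{hocolim}:\mathrm{Fun}(A^{op},\mathcal C)\to\mathrm{Ani}(\mathcal C)$ is the ∞-categorical localization at the maps it inverts. If $A$ is strict, these maps are the weak equivalences of underlying presheaves.*

We do not classify all categories satisfying the bare condition (DK). Theorem A classifies those for which it comes from the Quillen equivalence in A(3).

### Method

For Theorem B we use an idea of Keenan and Péroux [KP, §§4, 6]. The pointwise product of presheaves is the Day convolution for the promonoidal structure $(a,b)\mapsto a\times b$. Its compatibility with passage to the colimit can therefore be tested on products of representables. They apply this to products of simplices, to construct an Eilenberg–Zilber map for the skeletal filtration.

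We apply it over an arbitrary category. When the products $a\times b$ are merely $\mathbb Z$-acyclic, it tells us exactly which operations descend to the colimit (Lemma 2). Applied to addition, this gives Theorem B. A similar, standard check on representables (Lemma 1(i)) supplies acyclic cones of abelian presheaves over test categories (§3) and the homotopies needed for Theorem D.

## 2. Preliminaries

We use these standard facts about test categories [M, §§1.3, 1.5, 1.6].

* $A$ is a *weak test category* if and only if $a\mapsto\mathrm{Hom}_{\mathrm{Cat}}(A/a,C)$ is aspherical for every small category $C$ with a terminal object. Such an $A$ is aspherical.
* $A$ is a *local test category* if every $A/a$ is a weak test category. In that case the presheaf $L(a)=\mathrm{Hom}_{\mathrm{Cat}}(A/a,[1])$ has $L\times a$ aspherical for all $a$.
* A *test category* is a category that is both weak test and local test. It is *strict* if and only if every $a\times b$ is aspherical.
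* If $B$ is aspherical, then $B\times\Delta$ is a test category.

Write $\mathcal P(A)$ for the ∞-category of presheaves of spaces. The functors $|-|$ and $H$ extend to colimit-preserving functors on $\mathcal P(A)$ and $\mathrm{Fun}(A^{op},\mathcal D)$. We have $|a|\simeq *$ and $H(\mathbb Z[X])\simeq C_*|X|$. We call $M$ *acyclic* if $H(M)=0$.

Let $\kappa:|X\times Y|\to|X|\times|Y|$ be the canonical map. Both sides preserve colimits in each variable, and a presheaf is the colimit in $\mathcal P(A)$ of the representables over it. This gives the convolution formula
$$\kappa\simeq\operatorname*{colim}_{(a,b)\in A/X\times A/Y}\big(|a\times b|\to *\big).\tag{2.1}$$

**Lemma 1.**

(i) *Suppose $Y\times a$ is aspherical for all $a$. Then $X\times Y\to X$ is a weak equivalence for all $X$, and $M\otimes\mathbb Z[Y]\to M$ lies in $W^{ab}$ for all $M$.*

(ii) *Suppose every $|a\times b|$ is $\mathbb Z$-acyclic. Then $\kappa$ is an integral homology isomorphism, and $H(M\otimes^LN)\to H(M)\otimes^LH(N)$ is an equivalence. If every $|a\times b|$ is contractible, then $\kappa$ is an equivalence.*

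*Proof.* Each assertion says that a natural transformation is an equivalence, between functors that preserve colimits in each variable. By hypothesis it is an equivalence on the objects $a$, or on the objects $\mathbb Z[a]$. These generate $\mathcal P(A)$, respectively $\mathrm{Fun}(A^{op},\mathcal D)$, under colimits. In (i) the tensor product is already derived, since $\mathbb Z[Y]$ is objectwise free. ∎

The next lemma is a form of the universal property of Quillen's plus construction.

**Lemma 2.** *Suppose every $|a\times b|$ is $\mathbb Z$-acyclic. For any space $T$, the map*
$$\kappa^*:\mathrm{Map}(|X|\times|Y|,T)\to\mathrm{Map}(|X\times Y|,T)$$
*is an inclusion of components. Its image consists of the maps whose restriction to $|a\times b|$ is null-homotopic for all $a\to X$ and $b\to Y$.*

*Proof.* Let $K$ be a $\mathbb Z$-acyclic space, with a chosen base point. Then $\Sigma K$ is simply connected and $\mathbb Z$-acyclic, hence contractible. For any base point of $T$ and any $n\ge1$, it follows that
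$$\pi_n(\mathrm{Map}_*(K,T),\mathrm{const})=[\Sigma^nK,T]_*=0.$$
The evaluation fibration now shows that $T\to\mathrm{Map}(K,T)$ is an equivalence onto the components of null-homotopic maps.

By (2.1), $\kappa^*$ is a limit of such maps, with $K=|a\times b|$. Each homotopy fibre of $\kappa^*$ is thus a limit of spaces that are empty or contractible. It is contractible if they are all nonempty, and empty otherwise. ∎

Let $\mathcal C$ be as in Theorem D, and let $\mathcal F$ be the category of finitely generated free algebras $F_n$. Then $\mathrm{Ani}(\mathcal C)$ is the full subcategory of $\mathcal P(\mathcal F)$ of presheaves sending finite coproducts to products, and it is reflective [HTT, 5.5.8.10, 5.5.9.3]. Evaluation at $F_1$ is the underlying space functor $U$, which is conservative. For $\mathcal C=\mathrm{Ab}$ we have $\mathrm{Ani}(\mathcal C)=\mathcal D$ and $U=\Omega^\infty$.

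Write $H(M)$ also for the colimit of a diagram $M:A^{op}\to\mathrm{Ani}(\mathcal C)$.

**Lemma 3.** *Let $f:M\to N$ be a map of such diagrams.*

(i) *If $|(Uf)^n|$ is an equivalence for all $n\geq1$, then so is $H(f)$. When $\mathcal C=\mathrm{Ab}$, it suffices that these maps be integral homology isomorphisms.*

(ii) *If $|(UM)^n|\to|UM|^n$ is an equivalence for all $n\ge0$, then $|UM|\to UH(M)$ is an equivalence.*

*Proof.* The colimit of $M$ in $\mathcal P(\mathcal F)$ is the presheaf $P_M:F_n\mapsto|(UM)^n|$, and $H(M)$ is its reflection. Its value at $F_0$ does not depend on $M$. This proves the first assertion of (i). It also proves (ii), where $P_M$ already lies in $\mathrm{Ani}(\mathcal C)$.

Now let $\mathcal C=\mathrm{Ab}$ and $C\in\mathcal D$. By the end formula for natural transformations, $\mathrm{Map}(H(M),C)=\mathrm{Map}(P_M,C)$ is, naturally in $M$, a limit of spaces
$$\mathrm{Map}(|(UM)^m|,\Omega^\infty C^{\oplus n})\simeq\mathrm{Map}_{\mathcal D}(C_*|(UM)^m|,C^{\oplus n}).$$
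Homology isomorphisms induce equivalences on these spaces. The Yoneda lemma completes the proof. ∎

## 3. Proof of Theorem A

We have $(\ell_!M)_n=\bigoplus_{a_0\to\dots\to a_n}M(a_n)$. So $\ell_!$ is exact, preserves colimits and detects zero objects.

For a non-negative complex $K$ of abelian presheaves, let $\ell_!K$ denote the total complex. It computes $H(K)$ by the Bousfield–Kan formula. Since the double complex lies in the first quadrant, $\ell_!$ preserves objectwise quasi-isomorphisms, and $\ell_!K$ is exact whenever every term $K_k$ is an acyclic presheaf.

**Proposition 4.** *If $A$ is a local test category or a weak test category, then every injective abelian presheaf is acyclic.*

*Proof.* It suffices to embed every $M$ in an acyclic presheaf, since the embedding splits when $M$ is injective.

Suppose $A$ is a local test category. Let $R$ be the kernel of the augmentation $\mathbb Z[L]\to\mathbb Z$, which is split by the constant section $0$ of $L$. By Lemma 1(i), $M\otimes R$ is acyclic. The sections $0$ and $1$ differ in every $L(a)$, so $[1]-[0]$ belongs to a basis of $R(a)$. Hence $m\mapsto m\otimes([1]-[0])$ embeds $M$ in $M\otimes R$.

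Suppose $A$ is a weak test category. For an abelian group $G$, define an abelian presheaf by
$$J_G(a)=\{\text{functions }\mathrm{Ob}(A/a)\to G\}.$$
Let $EG$ be the category with object set $G$ and exactly one morphism from any object to any other. It has a terminal object, and $UJ_G(a)=\mathrm{Hom}_{\mathrm{Cat}}(A/a,EG)$. So $UJ_G$ is aspherical.

The same holds for all the powers $(UJ_G)^n=UJ_{G^n}$ and for the terminal presheaf. Lemma 3(i), applied to $J_G\to0$, shows that $J_G$ is acyclic.

Now take $G=\bigoplus_bM(b)$. Send $m\in M(a)$ to the function $(f:b\to a)\mapsto f^*m$. This defines a map $M\to J_G$, which is injective by evaluation at $f=\mathrm{id}_a$. ∎

**Proposition 5.** *Suppose every injective abelian presheaf is acyclic. For $C\in\mathrm{Ch}_{\ge0}$, the counit $\ell_!\ell^*C\to C$ is a quasi-isomorphism if and only if the augmentation $C\otimes C_*(A)\to C$ is one.*

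*Proof.* Let $E(a)$ be the Hom complex from $\ell(a)$ to $C$, so that
$$E_k=\prod_{n\ge0}\mathrm{Hom}(\ell_n(-),C_{n+k}),\qquad Z_0E=\ell^*C .$$

We claim that each presheaf $E_k$ is acyclic. For a divisible group $I$, the presheaf $\mathrm{Hom}(\ell_n(-),I)$ is injective, because it represents the exact functor $M\mapsto\mathrm{Hom}((\ell_!M)_n,I)$. Choose exact sequences $0\to C_j\to I_j\to I'_j\to0$ with $I_j$ and $I_j'$ divisible. Each group $\ell_n(a)$ is free, so the sequence
$$0\to E_k\to\prod_n\mathrm{Hom}(\ell_n(-),I_{n+k})\to\prod_n\mathrm{Hom}(\ell_n(-),I'_{n+k})\to0$$
is exact. Both products are injective, hence acyclic. This proves the claim.

Put $E'=(\cdots\to E_2\to E_1\to Z_0E)$, and let $\underline C$ be the constant complex of presheaves with value $C$. There are maps
$$(\ell^*C)[0]\xrightarrow{\ i\ }E'\xleftarrow{\ j\ }\underline C ,$$
where $j$ is induced by the augmentations $\ell(a)\to\mathbb Z$.

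The map $i$ is injective, and its cokernel has the acyclic terms $E_k$ for $k\geq1$. So $\ell_!i$ is a quasi-isomorphism. Each augmentation $\ell(a)\to\mathbb Z$ is a chain homotopy equivalence, since $A/a$ has a terminal object. So $j$ is an objectwise quasi-isomorphism, and $\ell_!j$ is a quasi-isomorphism.

Evaluation $E'(a)\otimes\ell(a)\to C$ defines a chain map $e:\ell_!E'\to C$. The composite $e\circ\ell_!i$ is the counit. The composite $e\circ\ell_!j$ is the augmentation of $\ell_!\underline C=C\otimes C_*(A)$. The result follows by two-out-of-three. ∎

**Lemma 6.** *Let $\mathcal G$ be a Grothendieck abelian category. Let $F:\mathcal G\to\mathrm{Ch}_{\ge0}$ be an exact colimit-preserving functor that sends injective objects to exact complexes. Then $\mathcal G$ has a model structure whose cofibrations are the monomorphisms and whose class $W$ of weak equivalences consists of the maps that $F$ sends to quasi-isomorphisms.*

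*Proof.* The monomorphisms are generated by a set as a weakly saturated class [B, Proposition 1.12]. By Smith's theorem [B, Theorem 1.7 and Proposition 1.15], it suffices to check the following three conditions.

* *$W$ is an accessible class, closed under retracts and two-out-of-three.* It is the preimage of the isomorphisms under $H_*\circ F$, which preserves filtered colimits.
* *The monomorphisms in $W$ are closed under pushout and transfinite composition.* They are the monomorphisms whose cokernel $Q$ has $F(Q)$ exact. Such objects $Q$ are closed under extensions and filtered colimits.
* *Every map with the right lifting property against all monomorphisms is in $W$.* Such a map has a section, and its kernel is injective. ∎

The lemma applies to the identity functor of $\mathrm{Ch}_{\ge0}$, because every complex embeds in the cone of its identity map. It applies to $\ell_!$ whenever injective presheaves are acyclic.

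**Proof of Theorem A.** Proposition 5 gives (1)⇒(2).

(2)⇒(1). Given $M$, embed $\ell_!M$ in an exact complex $C$. Let $K$ be the kernel of the adjoint map $M\to\ell^*C$. The map $\ell_!K\to C$ is both zero and injective, so $K=0$. By (2), $\ell^*C$ is acyclic. Thus every presheaf embeds in an acyclic one, and injectives are acyclic. Proposition 5 with $C=\mathbb Z$ now shows that $|A|$ is $\mathbb Z$-acyclic.

Assume (1) and (2). By naturality of the counit, $\ell^*$ sends quasi-isomorphisms into $W^{ab}$. By a triangle identity, the unit $M\to\ell^*\ell_!M$ lies in $W^{ab}$. So $\ell_!$ and $\ell^*$ induce inverse equivalences of ∞-categorical localizations. Lemma 6 provides both model structures, and $\ell_!$ preserves cofibrations and weak equivalences. This gives (3).

(3)⇒(1). If $I$ is injective, then $I\to0$ is a trivial fibration, so $I$ is acyclic. Let $C$ be a fibrant replacement of $\mathbb Z$. All presheaves are cofibrant, so the counit at $C$ is a quasi-isomorphism. Proposition 5 shows that $|A|$ is $\mathbb Z$-acyclic.

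The assertions about weak and local test categories follow from Proposition 4 and Lemma 6. ∎

## 4. Proof of Theorem B

(2)⇒(3) holds because $\Omega^\infty$ is conservative on $\mathcal D$. The implication (3)⇒(4) is trivial.

**(4)⇒(1).** Since $A$ is aspherical, the augmentation $\mathbb Z[a]\oplus\mathbb Z[b]\to\mathbb Z^2$ lies in $W^{ab}$, hence in $W^U$. Therefore the preimage $P$ of $(1,1)$ is an aspherical presheaf.

In particular, some $P(c)$ is nonempty. This forces both $\mathrm{Hom}(c,a)$ and $\mathrm{Hom}(c,b)$ to be nonempty, so $a\times b$ is nonempty. The map $s_{a,b}$ factors through $P$, so $|s_{a,b}|$ is null-homotopic.

**(1) implies that $|a\times b|$ is $\mathbb Z$-acyclic.** Put $V=U(\mathbb Z[a]\oplus\mathbb Z[b])$. The assignment $(x,y)\mapsto x\otimes y$ is a map of presheaves of sets $V\to U\mathbb Z[a\times b]$. Its linear extension $\mathbb Z[V]\to\mathbb Z[a\times b]$ is a retraction of $\mathbb Z[s_{a,b}]$.

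Applying $H$, we find that $|s_{a,b}|$ is injective on integral homology. It is also null-homotopic, with nonempty source. So its source is $\mathbb Z$-acyclic.

**(1)⇒(2).** By the previous step, Lemmas 1(ii) and 2 apply. Let $X=UM$ and $T=|X|$.

For $x\in M(a)$ and $y\in M(b)$, the composite
$$a\times b\xrightarrow{x\times y}X\times X\xrightarrow{+}X$$
factors through $s_{a,b}$, so its realization is null-homotopic. By Lemma 2, there is a map $\mu:T\times T\to T$ with $\mu\kappa\simeq|+|$.

We check that $\mu$ makes $T$ a group object in the homotopy category of spaces. For maps $u,v:X\to X$ we have $\mu\circ(|u|,|v|)\simeq|u+v|$. The map $|0|$ factors through $|A|\simeq*$. Taking $u,v\in\{0,\pm\mathrm{id}\}$ gives the unit and inverse laws.

For associativity, precompose $\mu(\mu\times1)$ and $\mu(1\times\mu)$ with
$$|X^3|\xrightarrow{\ \kappa\ }|X^2|\times T\xrightarrow{\kappa\times1}T^3 .$$
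By naturality of $\kappa$, both composites are homotopic to the realization of the threefold sum. Precomposition with each of the two arrows is injective on homotopy classes. For the first arrow this is Lemma 2. For the second it is Lemma 2 with target $\mathrm{Map}(T,T)$. So $\mu$ is homotopy associative.

Consequently all components of $|UM|$ are equivalent to the identity component. That component is a connected H-space, hence a simple space. The same conclusion applies to every power $M^n$.

By Lemma 1(ii) and the Künneth theorem, $|(UM)^n|\to|UM|^n$ is an integral homology isomorphism for $n\geq1$. All components on both sides are simple, so it is an equivalence by the homology Whitehead theorem for simple spaces. For $n=0$ it is the equivalence $|A|\to*$. Lemma 3(ii) gives (2).

**The last assertion.** Suppose every $|a\times b|$ is $\mathbb Z$-acyclic. The Eilenberg–Zilber formula is part of Lemma 1(ii). If $f\in W^U$, then every $|Uf|^n$ is an equivalence. By Lemma 1(ii), every $|(Uf)^n|$ is then a homology isomorphism. Lemma 3(i) gives $f\in W^{ab}$. ∎

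## 5. Proof of Theorem C

Let $A$ be a weak test category. If B(1) holds, then $W^U=W^{ab}$, and Theorem A gives (DK$^U$).

Conversely, assume (DK$^U$). Every $f\in W^{ab}$ then becomes invertible in the localization at $W^U$. The functor $|U(-)|$ factors through this localization, so $f\in W^U$. This is B(4).

For a strict test category, B(1) holds because $|a\times b|$ is contractible.

Each of the three examples has the form $A=B\times\Delta$ with $B$ aspherical, so it is a test category. Let $p:A\to B$ be the projection. Since $\Delta$ is aspherical, pullback along $p$ preserves both $|-|$ and $H$. Moreover, for any choice of vertices of $[m]$ and $[n]$, the map
$$p^*(a\times b)=(a,[0])\times(b,[0])\longrightarrow(a,[m])\times(b,[n])\tag{5.1}$$
is a weak equivalence, because $\Delta^m\times\Delta^n$ is contractible.

### Example 1: failure of (Q)

Let $B$ be the poset with three incomparable elements $b_1,b_2,b_3$ and a greatest element $t$. Let $V=\mathbb F_2^2$, with its three lines $V_1,V_2,V_3$. Define $M(t)=0$ and $M(b_i)=V_i$. Let $f$ be the inclusion of $M$ in the constant presheaf $V$.

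The category of elements of $UM$ consists of a copy of $B$, formed by the zero vectors, and three isolated objects, one for each nonzero vector of $V$. Its four components are contractible and map bijectively to the four contractible components of $B\times V$. So $f\in W^U$.

However, $H_0(f)$ is the map $V_1\oplus V_2\oplus V_3\to V$ from a group of order 8 to one of order 4. Hence $p^*f$ lies in $W^U$ but not in $W^{ab}$.

### Example 2: (Q) without (DK$^U$)

Let $G$ be a nontrivial group with $\mathbb Z$-acyclic classifying space, for example Higman's group [DV]. It is perfect, hence nonabelian.

Define a category $I$ whose objects are the vector spaces $\mathbb F_2^n$ for $n\ge0$. A morphism $V\to W$ is a pair $(\varphi,g)$, where $\varphi:V\to W$ is linear and $g:V\to G$ is any function with $g(0)=1$. Composition is
$$(\psi,h)\circ(\varphi,g)=\big(\psi\varphi,\ v\mapsto h(\varphi v)\,g(v)\big).$$
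The zero space is initial in $I$, so $B=I^{op}$ is aspherical. The representable presheaves on $B$ are the functors $h^V=\mathrm{Hom}_I(V,-)$.

Given $V$ and $W$, put $N=(V\setminus0)\times(W\setminus0)\subset V\oplus W$. Restriction along the two inclusions gives a surjection
$$h^{V\oplus W}\to h^V\times h^W,$$
which forgets exactly the values of $g$ on $N$. The automorphisms $(\mathrm{id},k)$ of $V\oplus W$ with $k=1$ outside $N$ form a group $G^N$. By precomposition, this group acts freely and transitively on each fibre of the surjection.

So $h^V\times h^W$ is the homotopy quotient of a representable presheaf by $G^N$, and
$$|h^V\times h^W|\simeq K(G^N,1).$$
This space is $\mathbb Z$-acyclic because $N$ is finite. By (5.1) and the last assertion of Theorem B, $B\times\Delta$ satisfies (Q).

Now let $M$ be the tautological abelian presheaf, given by $M(V)=V$ and $M(\varphi,g)=\varphi$. On the category of elements of the functor $UM:I\to\mathrm{Set}$, the rule
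$$\big((\varphi,g):(V,v)\to(W,\varphi v)\big)\longmapsto g(v)$$
defines a functor to the group $G$. It maps the automorphism group of $(\mathbb F_2,1)$ isomorphically onto $G$.

Thus a fundamental group of $|Up^*M|\simeq|UM|$ surjects onto $G$ and is nonabelian. So B(2) fails for $B\times\Delta$, and therefore (DK$^U$) fails.

### Example 3: (DK$^U$) without strictness

Let $K$ be a $\mathbb Z$-acyclic simplicial set that is not contractible, for example the nerve of the group $G$ above. Form $B$ by adjoining to $\Delta$ an object $x$ with
$$\mathrm{Hom}([n],x)=K_n,\qquad\mathrm{Hom}(x,[n])=\emptyset,\qquad\mathrm{Hom}(x,x)=\{\mathrm{id}\}.$$
A presheaf $X$ on $B$ consists of $Y=X|_\Delta$, $S=X(x)$ and a map $S\times K\to Y$. We have
$$|X|\simeq\operatorname{hocolim}\big(S\leftarrow S\times|K|\to|Y|\big).$$
Indeed, the right side preserves colimits as a functor on $\mathcal P(B)$, and it is contractible on every representable.

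In particular, $|B|\simeq\Sigma|K|\simeq*$. The spaces $|[m]\times[n]|$, $|[n]\times x|$ and $|x\times x|$ are equivalent, respectively, to a point, to $|K|$, and to the cofibre of the diagonal of $|K|$. All three are $\mathbb Z$-acyclic.

If $X=UM$, then $Y$ is a simplicial abelian group. The components of $|Y|$ are products of abelian Eilenberg–Mac Lane spaces, so every map from a $\mathbb Z$-acyclic space to $|Y|$ is null-homotopic. The space $|UM|$ is therefore obtained from $|Y|$ by attaching cones on $|K|$ along null-homotopic maps. Since $\Sigma|K|\simeq*$, we get $|UM|\simeq|Y|$.

It follows that every $|s_{a,b}|$ is null-homotopic, so $B$ satisfies B(1). By (5.1) and naturality of $s$, so does $B\times\Delta$. This category is not strict, because $|p^*([0]\times x)|\simeq|K|$. ∎

## 6. Proof of Theorem D

Let $s\mathcal C$ be the category of simplicial algebras. Let $W'$ be the class of maps in $\mathrm{Fun}(A^{op},s\mathcal C)$ inverted by $H$.

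The projective model structure on this category presents $\mathrm{Fun}(A^{op},\mathrm{Ani}(\mathcal C))$ [HA, 1.3.4.25]. In particular, every morphism of that ∞-category is equivalent to a strict one. Since $A$ is aspherical, the constant diagram functor is fully faithful, so its left adjoint $H$ is a localization. Hence
$$\mathrm{Fun}(A^{op},s\mathcal C)[W'^{-1}]\simeq\mathrm{Ani}(\mathcal C).$$
It remains to show that the inclusion $c:\mathrm{Fun}(A^{op},\mathcal C)\to\mathrm{Fun}(A^{op},s\mathcal C)$ induces an equivalence of localizations. The argument is modelled on Cisinski's comparison of presheaves with simplicial presheaves [C].

For a simplicial presheaf $X$ on $A$, define
$$(EX)(a)=X(a)^{N(A/a)},\qquad RX=(EX)_0,$$
where $N$ denotes the nerve. Both functors preserve finite products, so they lift to algebras. There are natural maps
$$X\longrightarrow EX\longleftarrow cRX.\tag{6.1}$$
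We claim that $|-|$ inverts both.

The first map is an objectwise simplicial homotopy equivalence, since $A/a$ has a terminal object.

For the second, note that $R$ sends the constant simplicial presheaf $\Delta^1$ to $L$. A simplicial homotopy $Y\times\Delta^1\to Y'$ thus gives a map $RY\times L\to RY'$. The two end inclusions of $RY$ are sections of the projection $RY\times L\to RY$, which is a weak equivalence by Lemma 1(i). They therefore become homotopic after applying $|-|$. It follows that $|R(-)|$ inverts simplicial homotopy equivalences.

Apply this to $X\to X^{\Delta^n}$. We find that
$$|RX|\to|R(X^{\Delta^n})|=|(EX)_n|$$
is an equivalence for every $n$. Taking the colimit over $[n]\in\Delta^{op}$ proves the claim.

Now let $X$ be a presheaf of simplicial algebras. The $n$-th power of (6.1) is the same diagram for $X^n$. By the claim and Lemma 3(i), both maps in (6.1) lie in $W'$.

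By two-out-of-three, $R$ preserves the maps inverted by $H$. The zigzag (6.1) connects $cR$ to the identity through such maps. Also $Rc\cong\mathrm{id}$, because each $N(A/a)$ is connected. Thus $c$ and $R$ induce inverse equivalences of localizations.

If $A$ is strict, Lemmas 1(ii) and 3(ii) give $|UM|\simeq UH(M)$, naturally in $M$. Since $U$ is conservative, $H$ inverts exactly the weak equivalences of underlying presheaves. ∎
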